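\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dv}{div}

\title[The flow past a rotating obstacle]{The non-autonomous Oseen flow past a rotating obstacle: a short construction of the evolution system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hansel and Rhandi that the linearized Navier--Stokes equations outside an obstacle in time-dependent rotation generate an evolution system on $L^p_\sigma(\Omega)$, $1<p<\infty$, with $L^p$-$L^q$ and gradient estimates. The system is conjugate to a parabolic one by a Piola transform. One estimate, on the dependence of the conjugated Stokes operator on the transform, gives both the existence of the system and the invariance of the weighted regularity space. The proof covers all $1<p<\infty$, whereas the known proof of the invariance needs $p>3/2$ in three dimensions.
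\end{abstract}

\maketitle

\section{Introduction}

Let a compact obstacle $\mathcal O\subset\R^d$, $d\ge2$, rotate in a viscous incompressible fluid whose velocity at infinity is prescribed. Both the rotation and this velocity may vary in time. In coordinates attached to the obstacle the fluid fills the fixed domain $\Omega=\R^d\setminus\mathcal O$, and its velocity solves
\begin{equation}\label{eq:NS}
\begin{aligned}
u_t-\Delta u-(M(t)x+c(t))\cdot\nabla u+M(t)u+u\cdot\nabla u+\nabla\mathrm p&=0&&\text{in }\Omega,\\
\dv u&=0&&\text{in }\Omega,\\
u&=M(t)x+c(t)&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
with $u\to0$ at infinity. The skew-symmetric matrix $M(t)$ describes the rotation and the vector $c(t)$ the outflow. Subtracting a compactly supported solenoidal extension $b$ of the boundary values leads to the linear operators
\begin{equation}\label{eq:A}
A_{\Omega,b}(t)u=\PP\big(\Delta u+(M(t)x+c(t))\cdot\nabla u-M(t)u-b(t)\cdot\nabla u-u\cdot\nabla b(t)\big),
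\end{equation}
where $\PP$ is the Helmholtz projection. The drift coefficient is unbounded. As a result the domains of these operators vary with $t$, and the semigroups they generate are in general not analytic.

The autonomous problem was treated by Hishida \cite{Hi99} in $L^2$ and by Geissert, Heck and Hieber \cite{GHH} in $L^p$. Hansel and Rhandi \cite{HR} constructed the evolution system for \eqref{eq:A}. They glue an explicit solution in $\R^d$ to a solution in a bounded domain, repair the divergence with Bogovskii operators, estimate the pressure, and remove the errors by iteration in several function spaces. A second parametrix gives the derivative in the initial time. Hishida \cite[Section 2]{Hi20} observed that their proof of the invariance of the regularity space needs a modification and, for $d=3$, the restriction $p>3/2$. The reason is that it applies $\PP$ in a space with weight $|x|$. This construction, with this restriction, underlies the recent regularity theory in \cite{AH,As}.

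Our proof uses none of these steps. It rests on two classical results, neither of which involves an unbounded drift: the resolvent estimate for the ordinary Stokes operator, and the Tanabe--Sobolevskii theorem, which \cite{HR} also uses for the bounded domain.

Two of the ideas come from earlier work. The first is to remove the drift by a change of variables. For moving domains this goes back to Inoue and Wakimoto \cite{IW}. It was applied to rotating obstacles by Cumsille and Tucsnak \cite{CT} and by Dintelmann, Geissert and Hieber \cite{DGH}, who obtained strong solutions. The resulting time-dependent Stokes operators and Helmholtz projections are studied by Saal \cite{Sa} and by Farwig and Tsuda \cite{FT}. The second idea is to gain regularity by inserting a family of diffeomorphisms into the equation. This is a form of Nirenberg's difference quotient method and of the parameter trick of Angenent \cite{An} and Escher, Pr\"uss and Simonett \cite{EPS}. Our contribution is to combine the two in a single estimate, Lemma \ref{lem:key}, from which the whole theorem follows. In particular, we obtain the weighted bound from flows that grow linearly at infinity, and $\PP$ never has to act on a weighted space.

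\subsection*{Notations}
We write $\Lambda=\{(t,s):0\le s\le t\}$, and $B(R)$ for the ball of radius $R$ about the origin. An \emph{evolution system} is a strongly continuous family of bounded operators with $U(s,s)=\Id$ and $U(t,r)U(r,s)=U(t,s)$ for $s\le r\le t$.

Function spaces consist of vector fields on $\Omega$ unless stated otherwise, and are complexified when resolvents occur. The norms of $L^p$ and $W^{k,p}$ are $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$. The space $L^p_\sigma$ is the closure in $L^p$ of the set $C^\infty_{c,\sigma}$ of solenoidal test fields. We put
\begin{gather*}
\mathcal G^p=\{\nabla\pi\in L^p:\ \pi\in L^p_{\rm loc}(\overline\Omega)\text{ scalar}\},\qquad
\D_p=W^{2,p}\cap W^{1,p}_0\cap L^p_\sigma,\\
Y_\Omega=\{u\in\D_p:\ |x|\nabla u\in L^p\},\qquad
\|u\|_Y=\|u\|_{2,p}+\||x|\nabla u\|_p .
\end{gather*}
For $1<p\le q<\infty$ let $\kappa=\frac d2(\frac1p-\frac1q)$. We shall use the Gagliardo--Nirenberg inequalities
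\begin{equation}\label{eq:GN}
\|u\|_{1,p}\le C\|u\|_p^{1/2}\|u\|_{2,p}^{1/2},\qquad\quad
\|u\|_q\le C\|u\|_p^{1-2\kappa}\|u\|_{1,p}^{2\kappa}\quad(\kappa<\tfrac12).
\end{equation}

\section{Main results and strategy of proofs}

Throughout, $\Omega$ is an exterior domain with $C^{1,1}$-boundary. We assume that, for some $\theta\in(0,1]$, the maps
\[
M:[0,\infty)\to\R^{d\times d},\qquad c:[0,\infty)\to\R^d,\qquad b:[0,\infty)\to C^2_b(\R^d)^d
\]
are locally H\"older continuous of order $\theta$, and that all $b(t)$ are supported in one ball. The matrices $M(t)$ need not be skew-symmetric, and $b=0$ is allowed. This includes the setting of \cite{HR}. There $M$ and $c$ are $C^1$, and $b(t)$ is a linear combination of fixed smooth compactly supported fields whose coefficients are the entries of $M(t)$ and $c(t)$.

The operator \eqref{eq:A} has the domain $\{u\in\D_p:M(t)x\cdot\nabla u\in L^p\}$, which contains $Y_\Omega$. Our main object is the following result, \cite[Theorem 2.2]{HR}.

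\begin{theorem}\label{thm:main}
Let $1<p<\infty$. There is exactly one evolution system $\{T_{\Omega,b}(t,s)\}_{(t,s)\in\Lambda}$ on $L^p_\sigma$ such that the following hold.
\begin{itemize}
\item[(a)] $T_{\Omega,b}(t,s)Y_\Omega\subset Y_\Omega$ for all $(t,s)\in\Lambda$.
\item[(b)] If $f\in Y_\Omega$, then $T_{\Omega,b}(t,s)f$ is differentiable in $t\in(s,\infty)$, and
\[
\partial_tT_{\Omega,b}(t,s)f=A_{\Omega,b}(t)T_{\Omega,b}(t,s)f .
\]
\item[(c)] If $f\in Y_\Omega$, then $T_{\Omega,b}(t,s)f$ is differentiable in $s\in[0,t)$, and
\[
\partial_sT_{\Omega,b}(t,s)f=-T_{\Omega,b}(t,s)A_{\Omega,b}(s)f .
\]
\item[(d)] For each $\tau>0$ there is $C$ such that, for $f\in L^p_\sigma$ and $0\le s<t\le\tau$,
\[
\|\nabla T_{\Omega,b}(t,s)f\|_p\le C(t-s)^{-1/2}\|f\|_p .
\]
\item[(e)] For each $\tau>0$ and $q\in[p,\infty)$ there is $C$ such that, for $f\in L^p_\sigma$ and $0\le s<t\le\tau$,
\[
\|T_{\Omega,b}(t,s)f\|_q\le C(t-s)^{-\kappa}\|f\|_p,\qquad
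\|\nabla T_{\Omega,b}(t,s)f\|_q\le C(t-s)^{-\kappa-1/2}\|f\|_p .
\]
\end{itemize}
Moreover, the systems for two exponents $p,q$ agree on $L^p_\sigma\cap L^q_\sigma$.
\end{theorem}

For $C^1$ data, the mild form of \eqref{eq:NS} after subtraction of $b$ is
\begin{equation}\label{eq:mild}
u(t)=T_{\Omega,b}(t,0)f+\int_0^tT_{\Omega,b}(t,s)\PP\big(F_1-u\cdot\nabla u\big)(s)\,\dd s,
\end{equation}
where $F_1=\Delta b+(Mx+c)\cdot\nabla b-Mb-b\cdot\nabla b-b_t$ is continuous in time with values in $L^p$. For completeness we also derive the local existence result \cite[Theorem 2.4]{HR}.

\begin{theorem}\label{thm:kato}
Let $d\le p\le q<\infty$, $f\in L^p_\sigma$ and $F_1\in C([0,\infty);L^p)$. For some $\tau>0$, equation \eqref{eq:mild} has exactly one solution $u\in C([0,\tau];L^p_\sigma)$ such that $t^{1/2}\nabla u$ belongs to $C([0,\tau];L^p)$ and vanishes at $t=0$. It satisfies
\[
t^\kappa u\in C([0,\tau];L^q_\sigma),\qquad t^{\kappa+1/2}\nabla u\in C([0,\tau];L^p),
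\]
and $t^\kappa\|u(t)\|_q\to0$ as $t\to0$ if $q>p$.
\end{theorem}

We now state the two results that we quote. The first collects the basic facts on the Helmholtz projection \cite{SS} and on the Stokes operator \cite[Theorem 1.2]{FS}.

\begin{prop}\label{prop:stokes}
Let $1<p<\infty$. Then $L^p=L^p_\sigma\oplus\mathcal G^p$, and the associated projection $\PP$ onto $L^p_\sigma$ is bounded. For $\operatorname{Re}\lambda\ge1$ the map $\lambda-\PP\Delta:\D_p\to L^p_\sigma$ is bijective, and
\[
|\lambda|\,\|v\|_p+\|v\|_{2,p}\le C\|(\lambda-\PP\Delta)v\|_p .
\]
The operators $\PP$ and $(\lambda-\PP\Delta)^{-1}$ for two exponents agree on the intersection of their domains.
\end{prop}

The second is the Tanabe--Sobolevskii theorem; see \cite[Chapter 5, Theorem 6.1]{Pa}, applied to $\lambda_0-\A(t)$.

\begin{prop}\label{prop:TS}
Let $D\hookrightarrow X$ be densely embedded Banach spaces, and let $\A:[0,\tau]\to\LL(D,X)$ be H\"older continuous. Suppose there are $\lambda_0,C>0$ such that, for all $t$ and $\operatorname{Re}\lambda\ge\lambda_0$, the map $\lambda-\A(t):D\to X$ is bijective and
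\begin{equation}\label{eq:res}
|\lambda|\,\|v\|_X+\|v\|_D\le C\|(\lambda-\A(t))v\|_X .
\end{equation}
Then there is an evolution system $U(t,s)$, $0\le s\le t\le\tau$, on $X$ such that for $s<t$
\begin{gather*}
\|U(t,s)\|_{\LL(X)}+\|U(t,s)\|_{\LL(D)}+(t-s)\|U(t,s)\|_{\LL(X,D)}\le C',\\
\partial_tU(t,s)g=\A(t)U(t,s)g\quad(g\in X),\qquad
\partial_sU(t,s)g=-U(t,s)\A(s)g\quad(g\in D).
\end{gather*}
\end{prop}

Strong continuity and the last formula give a product rule. If $v$ is differentiable in $X$ at $r<t$ and $v(r)\in D$, then
\begin{equation}\label{eq:product}
\frac{\dd}{\dd r}U(t,r)v(r)=U(t,r)\big(v'(r)-\A(r)v(r)\big).
\end{equation}

The plan is as follows. Up to terms with bounded coefficients, the drift in \eqref{eq:A} generates a flow that fixes the obstacle and is affine far away. Conjugation by this flow removes the drift. What remains is similar to a lower order perturbation of the Stokes operator, so \eqref{eq:res} is inherited. In Section \ref{sec:change} we show that the conjugated operator depends Lipschitz continuously on the flow. In Section \ref{sec:exterior} this is used twice: along the flow of the drift it gives the evolution system, and along the flow of $x_i\partial_j$ it gives (a). Section \ref{sec:mild} proves Theorem \ref{thm:kato}.

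\section{The change of variables}\label{sec:change}

Fix $\tau>0$ and $1<p<\infty$. Choose $R_0$ and $\chi\in C^\infty(\R^d)$ such that $\chi=0$ near $\mathcal O$, while $\chi=1$ and $b=0$ for $|x|\ge R_0$. Fix indices $i,j$ and consider the vector fields
\[
w(t,x)=\chi(x)(M(t)x+c(t)),\qquad z(x)=\chi(x)\,x_ie_j .
\]
Define their flows by $\partial_t\Phi_t=-w(t,\Phi_t)$, $\partial_\eps\Psi_\eps=z(\Psi_\eps)$ and $\Phi_0=\Psi_0=\mathrm{id}$, and put
\[
\Xi_\mu=\Phi_t\circ\Psi_\eps,\qquad \mu=(t,\eps)\in I:=[0,\tau]\times[0,1].
\]
These are smooth, orientation preserving diffeomorphisms of $\R^d$. They fix a neighbourhood of $\mathcal O$ pointwise and so map $\Omega$ onto itself. Every derivative $\partial_y^\alpha\Xi_\mu(y)$ is $C^1$ in $(\mu,y)$.

Both fields are $O(1+|x|)$. By Gronwall's lemma, $1+|x|$ therefore changes at most by a fixed factor along the trajectories. Trajectories that start far enough out thus stay in $\{|x|\ge R_0\}$, where both fields are affine. Hence there is $R$, independent of $\mu$, such that
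\begin{equation}\label{eq:affine}
\Xi_\mu\text{ is affine on }\{|y|\ge R\}\text{ and maps this set into }\{|x|\ge R_0\}.
\end{equation}
By compactness, the Jacobian matrix $J=D\Xi_\mu$, its inverse and their derivatives are bounded on $\R^d$, uniformly in $\mu$.

The \emph{Piola transform} of a vector field $u$ is
\[
G_\mu u=a\,(u\circ\Xi_\mu),\qquad a=(\det J)J^{-1}.
\]
We write $G(t)=G_{(t,0)}$ and $H(\eps)=G_{(0,\eps)}$, so that $G_\mu=H(\eps)G(t)$. The Piola identity and the chain rule give
\begin{align}
\dv G_\mu u&=(\det J)\,(\dv u)\circ\Xi_\mu,\label{eq:div}\\
G_\mu\nabla\pi&=k_\mu\nabla(\pi\circ\Xi_\mu),\qquad k_\mu:=a\,(J^{-1})^{\mathrm T},\label{eq:grad}\\
G_\mu\partial_nG_\mu^{-1}v&=\textstyle\sum_l(J^{-1})_{ln}\,a\,\partial_l(a^{-1}v).\label{eq:partial}
\end{align}
For a vector field $h$ we set $\ell_hu=h\cdot\nabla u-u\cdot\nabla h+(\dv h)u$.

\begin{lemma}\label{lem:piola}
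\begin{itemize}
\item[(a)] The operators $G_\mu^{\pm1}$ are bounded on $L^p$, $L^p_\sigma$, $\D_p$ and $Y_\Omega$, uniformly in $\mu$. They are strongly continuous in $\mu$ on $L^p$.
\item[(b)] Let $u\in Y_\Omega$. Then $\ell_{w(t)}u\in L^p_\sigma$, and in $L^p$ we have
\[
\partial_tG(t)u=-G(t)\ell_{w(t)}u,\qquad \|H(\eps)u-u\|_p\le C\eps\|u\|_Y .
\]
\item[(c)] If $u\in W^{1,p}$ and $\|H(\eps)u-u\|_p\le K\eps$ for all $\eps\in[0,1]$, then $\|\ell_zu\|_p\le K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The inverse of $G_\mu$ is the Piola transform for $\Xi_\mu^{-1}$. The bounds on $L^p$, $W^{1,p}_0$ and $W^{2,p}$ follow by substitution and the chain rule. By \eqref{eq:div}, $G_\mu^{\pm1}$ preserves $C^\infty_{c,\sigma}$ and hence $L^p_\sigma$. For $Y_\Omega$, note in addition that $1+|\Xi_\mu(y)|$ is comparable to $1+|y|$ and that $\nabla a=0$ for $|y|\ge R$. Strong continuity is clear on test fields and extends by density.

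(b), (c) Along the flow $\Psi_\eps$ we have $\partial_\eps J=(Dz\circ\Psi_\eps)J$, and therefore $\partial_\eps a=a\,((\dv z)\Id-Dz)\circ\Psi_\eps$. For smooth $u$ this gives $\partial_\eps H(\eps)u=H(\eps)\ell_zu$ pointwise. The same computation applies to $\Phi_t$. Thus
\[
H(\eps)u-u=\int_0^\eps H(r)\ell_zu\,\dd r,\qquad G(t)u-u=-\int_0^tG(r)\ell_{w(r)}u\,\dd r .
\]
By density these identities hold in $L^p(\Omega\cap B(\rho))$, with continuous integrands, for every $\rho$ and every $u\in W^{1,p}$. In particular $\eps^{-1}(H(\eps)u-u)\to\ell_zu$ in each of these spaces, which proves (c). If $u\in Y_\Omega$, the integrands are continuous in $L^p(\Omega)$, with norm at most $C\|u\|_Y$. This gives the two formulas in (b). Finally $\partial_tG(t)u$ lies in the closed subspace $L^p_\sigma$, and by (a) so does $\ell_{w(t)}u$.
\end{proof}

We now split off the drift. Put
\[
\beta=(1-\chi)(Mx+c)-b,\qquad \gamma=Dw-M-Db-(\dv w)\Id .
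\]
On $[0,\tau]\times\R^d$ these coefficients are bounded, $\theta$-H\"older in $t$ and Lipschitz in $x$. They are independent of $x$ for $|x|\ge R_0$. The expression in brackets in \eqref{eq:A} equals $\Delta u+\beta\cdot\nabla u+\gamma u+\ell_wu$. By Lemma \ref{lem:piola}(b),
\begin{equation}\label{eq:split}
A_{\Omega,b}(t)=S(t)+\ell_{w(t)}\ \text{ on }Y_\Omega,\qquad
S(t):=\PP\big(\Delta+\beta(t)\cdot\nabla+\gamma(t)\big)\in\LL(\D_p,L^p_\sigma).
\end{equation}
Define
\begin{equation}\label{eq:conj}
\A(t,\eps)=G_\mu S(t)G_\mu^{-1},\qquad\text{so that}\qquad \A(t,\eps)H(\eps)=H(\eps)\A(t,0).
\end{equation}

\begin{lemma}\label{lem:key}
For $\mu=(t,\eps)$ and $\nu=(t',\eps')$ in $I$, let $\delta=|t-t'|^\theta+|\eps-\eps'|$. Then
\[
\|\A(\mu)-\A(\nu)\|_{\LL(\D_p,L^p_\sigma)}\le C\delta .
\]
\end{lemma}

\begin{proof}
Write $\A(\mu)=\PP_\mu L_\mu$, where
\[
\PP_\mu=G_\mu\PP G_\mu^{-1},\qquad L_\mu=G_\mu\big(\Delta+\beta(t)\cdot\nabla+\gamma(t)\big)G_\mu^{-1}.
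\]
Both factors are uniformly bounded, so we may treat them separately.

By \eqref{eq:partial}, $L_\mu$ is a differential operator of order two. Its coefficients, and also the entries of $k_\mu^{\pm1}$, are polynomials in $1/\det J$ and the entries of
\[
J,\quad \nabla J,\quad \nabla^2J,\quad \beta(t,\Xi_\mu),\quad \gamma(t,\Xi_\mu).
\]
By \eqref{eq:affine} these functions are independent of $y$ for $|y|\ge R$. On the compact ball $|y|\le R$ they are bounded, and they change by at most $C\delta$ when $\mu$ is replaced by $\nu$. Hence
\[
\|L_\mu-L_\nu\|_{\LL(W^{2,p},L^p)}\le C\delta,\qquad \|\Id-k_\mu k_\nu^{-1}\|_\infty\le C\delta .
\]

The projection $\PP_\mu$ has range $G_\mu L^p_\sigma=L^p_\sigma$. By \eqref{eq:grad} its kernel is $G_\mu\mathcal G^p=k_\mu\mathcal G^p$. The first fact gives $\PP_\mu\PP_\nu=\PP_\nu$. The second shows that multiplication by $k_\mu k_\nu^{-1}$ maps $\ker\PP_\nu$ into $\ker\PP_\mu$. Therefore
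\[
\PP_\mu-\PP_\nu=\PP_\mu(\Id-\PP_\nu)=\PP_\mu\big(\Id-k_\mu k_\nu^{-1}\big)(\Id-\PP_\nu),
\]
and this operator has norm at most $C\delta$ on $L^p$.
\end{proof}

\section{The linearized problem in exterior domains}\label{sec:exterior}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on $[0,\tau]$ and write $\A(t)=\A(t,0)$. This operator does not depend on the indices $i,j$.

\smallskip
\emph{Construction and proof of} (d). By \eqref{eq:GN} and Proposition \ref{prop:stokes},
\[
\|(S(t)-\PP\Delta)v\|_p\le C\|v\|_{1,p}\le C|\lambda|^{-1/2}\|(\lambda-\PP\Delta)v\|_p
\qquad(v\in\D_p,\ \operatorname{Re}\lambda\ge1).
\]
A Neumann series shows that, for large $\lambda_0$, the operators $S(t)$ satisfy the resolvent hypothesis of Proposition \ref{prop:TS} with $X=L^p_\sigma$ and $D=\D_p$. By Lemma \ref{lem:piola}(a), so do the similar operators $\A(t)$. They are H\"older continuous in $t$ by Lemma \ref{lem:key}. Let $U(t,s)$ be their evolution system, and set
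\[
T(t,s)=G(t)^{-1}U(t,s)G(s).
\]
By Lemma \ref{lem:piola}(a) this is an evolution system on $L^p_\sigma$, and
\begin{equation}\label{eq:bounds}
\|T(t,s)\|_{\LL(L^p_\sigma)}+\|T(t,s)\|_{\LL(\D_p)}+(t-s)\|T(t,s)\|_{\LL(L^p_\sigma,\D_p)}\le C .
\end{equation}
Now \eqref{eq:GN} yields
\begin{equation}\label{eq:W1}
\|T(t,s)f\|_{1,p}\le C(t-s)^{-1/2}\|f\|_p,
\end{equation}
which contains (d).

\smallskip
\emph{Proof of} (a). Since $G(t)^{\pm1}$ preserves $Y_\Omega$, it suffices to show that $U(t,s)$ does. Let $g\in Y_\Omega$ and $v(r)=U(r,s)g$. Then $\|v(r)\|_{2,p}\le C\|g\|_{2,p}$. By \eqref{eq:product} and \eqref{eq:conj},
\[
\frac{\dd}{\dd r}U(t,r)H(\eps)v(r)=U(t,r)\big(\A(r,\eps)-\A(r,0)\big)H(\eps)v(r),\qquad s<r<t .
\]
By Lemma \ref{lem:key} the right-hand side has norm at most $C\eps\|g\|_{2,p}$. The mean value inequality and Lemma \ref{lem:piola}(b) give
\[
\|H(\eps)v(t)-v(t)\|_p\le\|H(\eps)v(t)-U(t,s)H(\eps)g\|_p+\|U(t,s)(H(\eps)g-g)\|_p\le C\eps\|g\|_Y .
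\]
Hence $\|\ell_zv(t)\|_p\le C\|g\|_Y$ by Lemma \ref{lem:piola}(c). As $Dz$ is bounded, it follows that $\chi x_i\partial_jv(t)\in L^p$. This holds for all $i,j$, and $\chi=1$ outside a ball. So $v(t)\in Y_\Omega$.

\smallskip
\emph{Proof of} (b) \emph{and} (c). Let $f\in Y_\Omega$, $u(t)=T(t,s)f$ and $v(t)=G(t)u(t)=U(t,s)G(s)f$. Since $u(t)\in Y_\Omega$, Lemma \ref{lem:piola}(b) and \eqref{eq:split} show that, for $t>s$ and $h\to0$,
\begin{align*}
G(t+h)\frac{u(t+h)-u(t)}h&=\frac{v(t+h)-v(t)}h-\frac{G(t+h)-G(t)}h\,u(t)\\
&\longrightarrow\A(t)v(t)+G(t)\ell_{w(t)}u(t)=G(t)A_{\Omega,b}(t)u(t).
\end{align*}
Applying the strongly continuous family $G(t+h)^{-1}$ gives (b). Similarly, \eqref{eq:product} gives
\[
\partial_s\big(U(t,s)G(s)f\big)=-U(t,s)G(s)\big(\ell_{w(s)}f+S(s)f\big)=-U(t,s)G(s)A_{\Omega,b}(s)f,
\]
which is (c).

\smallskip
\emph{Uniqueness.} Let $\widetilde T$ be another evolution system with (a) and (b), and let $f\in Y_\Omega$. The map $r\mapsto T(t,r)\widetilde T(r,s)f$ is continuous on $[s,t]$. By (c) and the product rule its derivative vanishes on $(s,t)$. Hence $\widetilde T(t,s)f=T(t,s)f$, and $\widetilde T=T$ because $Y_\Omega$ is dense. In particular the systems built for different $\tau$ agree, and together they define $T_{\Omega,b}$ on $\Lambda$.

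\smallskip
\emph{Consistency and proof of} (e). Let $X=L^p_\sigma\cap L^q_\sigma$ and $D=\D_p\cap\D_q$, with the sum norms. Since $\PP$ is consistent, $X=L^p_\sigma\cap L^q$. The consistency of the Stokes resolvent shows that $\lambda-\PP\Delta:D\to X$ is bijective. Also $D$ is dense in $X$, because $\lambda(\lambda-\PP\Delta)^{-1}g\to g$ in both norms as $\lambda\to\infty$. So the construction of $U$ applies to this pair of spaces too. For $g\in X$ it gives a solution of $v'=\A v$, $v(s)=g$, in $L^p_\sigma$ and $L^q_\sigma$ at once. By \eqref{eq:product}, $v(t)=U(t,s)g$ for either exponent. This proves consistency.

If $\kappa<\frac12$, the first estimate in (e) follows from \eqref{eq:GN}, \eqref{eq:bounds} and \eqref{eq:W1}. In general, divide each of the intervals $[s,t]$ and $[\frac1q,\frac1p]$ into $d$ equal parts and apply this case $d$ times. For the second estimate, write $T(t,s)=T(t,r)T(r,s)$ with $r=\frac{s+t}2$. Then use (d) in $L^q$ for $T(t,r)$ and the first estimate for $T(r,s)$.
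\end{proof}

\section{Mild solutions to the nonlinear problem}\label{sec:mild}

The argument in this section is that of Kato \cite{Ka}. We write $T=T_{\Omega,b}$.

\begin{proof}[Proof of Theorem \ref{thm:kato}]
Let $\tau\le1$, and let $E$ be the space of all $u\in C([0,\tau];L^p_\sigma)$ such that $t^{1/2}\nabla u$ belongs to $C([0,\tau];L^p)$ and vanishes at $0$. Since $p\ge d$, we have $\kappa<\frac12$. By \eqref{eq:GN}, every $u\in E$ then has the further properties listed in the theorem. Put $\alpha=\frac d{4p}\le\frac14$ and
\[
[u]_\tau=\sup_{0<t\le\tau}\big(t^\alpha\|u(t)\|_{2p}+t^{1/2}\|\nabla u(t)\|_p\big),\qquad
\|u\|_E=\sup_{0\le t\le\tau}\|u(t)\|_p+[u]_\tau .
\]
Then $E$ is a Banach space, and $[u]_t\to0$ as $t\to0$ for each $u\in E$.

For $g\in C^\infty_{c,\sigma}$, the map $(t,s)\mapsto T(t,s)g$ is continuous in $L^p$ and, by \eqref{eq:bounds}, bounded in $W^{2,p}$. It is therefore continuous in $W^{1,p}$, up to $t=s$. By density and Theorem \ref{thm:main}(e), for $1<r\le p$ the family $T(t,s):L^r_\sigma\to W^{1,p}$ is strongly continuous on $\{t>s\}$. The same approximation shows that $T(\cdot,0)f\in E$. Together with \eqref{eq:W1} this gives
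\[
u_1(t):=T(t,0)f+\int_0^tT(t,s)\PP F_1(s)\,\dd s\in E .
\]

For $u,v\in E$ let $N(u,v)(t)=\int_0^tT(t,s)\PP(u\cdot\nabla v)(s)\,\dd s$. With $r=\frac{2p}3>1$, H\"older's inequality gives $\|(u\cdot\nabla v)(s)\|_r\le s^{-\alpha-1/2}[u]_s[v]_s$. We apply Theorem \ref{thm:main}(e) from $L^r$. The resulting powers of $t-s$ in the three norms below are $-\alpha$, $-2\alpha$ and $-\alpha-\frac12$. Integration yields, for $N=N(u,v)$,
\[
\|N(t)\|_p+t^\alpha\|N(t)\|_{2p}+t^{1/2}\|\nabla N(t)\|_p\le Ct^{1/2-2\alpha}[u]_t[v]_t .
\]
Continuity of $N$ in $W^{1,p}$ for $t>0$ follows from the substitution $s=t\sigma$ and dominated convergence. Thus $N(u,v)\in E$ and $\|N(u,v)\|_E\le C_0[u]_\tau[v]_\tau$, with $C_0$ independent of $\tau\le1$.

Choose $\tau$ with $[u_1]_\tau\le1/(8C_0)$. Then $u\mapsto u_1-N(u,u)$ is a contraction of the closed set $\{u\in E:[u]_\tau\le1/(4C_0)\}$ into itself. Its fixed point solves \eqref{eq:mild}.

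Two solutions $u,v\in E$ both lie in the corresponding set for some short interval $[0,t_0]$, so they agree there. On $[t_0,\tau]$ both are bounded in $W^{1,p}\subset L^{2p}$, and hence
\[
\|(u-v)(t)\|_{1,p}\le C\int_{t_0}^t(t-s)^{-\alpha-1/2}\|(u-v)(s)\|_{1,p}\,\dd s .
\]
The singular Gronwall lemma gives $u=v$.
\end{proof}

\end{document}
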